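# Modified wave operators without loss of regularity for the Wave-Schrödinger system: the optimal range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the modified wave operators for the Wave-Schrödinger system in space dimension 3, for Schrödinger asymptotic states in the weighted space $FH^\rho$, $1/2<\rho<3/2$, and for nonzero wave asymptotic states. No size, support or moment condition is imposed, and the state, the solution and the convergence all belong to the same space. Such a result was known only for $1<\rho<3/2$ and a vanishing wave state. Counterexamples show that our statement holds for no other $\rho\ge0$.

## 1. Introduction

We consider the Wave-Schrödinger (WS) system in $\mathbb R^{3+1}$,
$$i\partial_tu=-\tfrac12\Delta u-Au,\tag{1.1}$$
$$\Box A=|u|^2,\tag{1.2}$$
with $u$ complex and $A$ real, and we look for solutions with prescribed behaviour as $t\to+\infty$. Cauchy data for $(u,A,\partial_tA)$ in $H^1\oplus\dot H^1\oplus L^2$ generate a unique global solution, continuous in that space, which conserves $\|u\|_2$ and
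$$\mathcal E=\int\tfrac12\big(|\nabla u|^2+|\partial_tA|^2+|\nabla A|^2\big)-A|u|^2\,dx\tag{1.3}$$
(see the references in [1, Section 1]). We use this fact only in the Appendix.

Since $A$ decays only like $1/t$, the system is of long range type, and the asymptotic form of $u$ contains a logarithmic phase. An asymptotic state is a triple $(u_+,A_+,\dot A_+)$. As in [1], its wave part is imposed by replacing (1.2) with
$$A(t)=A_0(t)+\int_t^\infty\frac{\sin((t'-t)\omega)}{\omega}|u(t')|^2dt',\qquad A_0(t)=\cos(t\omega)A_++\frac{\sin t\omega}{\omega}\dot A_+,\tag{1.4}$$
where $\omega=(-\Delta)^{1/2}$. The state $u_+$ is taken in $FH^\rho=\{f:\langle x\rangle^\rho f\in L^2\}$.

Modified wave operators for large data were first constructed by Ginibre and Velo [1]. They obtain solutions of regularity $FH^k$, $1<k<2$, from $u_+\in FH^{k+2}$ or better. They need a joint condition on $u_+$ and $A_0$, which they secure by making $Fu_+$ vanish near the unit sphere. That support condition was removed by Shimomura [7] for small data (see also [4]). For large data it was removed in [2, 3], still with a loss of regularity and with conditions on $(FA_+,F\dot A_+)$ near the origin.

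The best result without loss is [5], which adapts Nakanishi's method for the Hartree equation [6]. It covers $1<\rho<3/2$ and $A_+=\dot A_+=0$. It leaves the case of a nonzero wave state open, and it regards $\rho=1$ as critical, whereas [2] names $\rho>1/2$ as the range to hope for. Recent large data results such as [8] concern local nonlinearities and do not cover the WS system.

Here we remove both restrictions of [5]. The wave state is real, of any size, and satisfies
$$A_+\in W^{2,1},\quad\dot A_+\in W^{1,1},\quad x\cdot\nabla A_+\in W^{1,1},\quad x\cdot\nabla\dot A_+\in L^1.\tag{1.5}$$
For every $u_+\in FH^\rho$ with $1/2<\rho<3/2$, we find a unique solution, defined for large $t$, such that
$$e^{-it\Delta/2}u(t)-e^{i\ln t\,V_+(-i\nabla)}u_+\to0\quad\text{in }FH^\rho,$$
where $V_+$ is the explicit function (2.5). The full statement is Proposition 6.1. Proposition 6.2 shows that it fails for $0\le\rho\le1/2$ and for $\rho\ge3/2$.

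Section 2 explains the method, and Section 3 contains the basic estimates. Section 4 treats the Schrödinger equation with a given potential, and Section 5 solves the nonlinear problem at infinite time. The final results are stated in Section 6. The counterexamples are worked out in the Appendix.

We write $\|\cdot\|_p$ for the norm in $L^p(\mathbb R^3)$, $|\cdot|_k$ for the norm in $H^k$, and $\langle f,g\rangle=\int f\bar g$. The unitary Fourier transform is $F$, and $\mu$ is the normalized surface measure on the unit sphere. We set $U(t)=e^{it\Delta/2}$, $\tilde u(t)=U(-t)u(t)$ and $w_+=Fu_+$.

## 2. Heuristics

We begin with an exact change of variables. For $t\ge1$ put
$$u(t,x)=(it)^{-3/2}e^{ix^2/2t}w(t,x/t),\qquad A(t,x)=A_0(t,x)+t^{-1}V(t,x/t).\tag{2.1}$$
Then $F\tilde u=U(1/t)w=:\tilde w$. With
$$Q(t,v)=t^2A_0(t,tv),\qquad H(t)=-\tfrac12\Delta-Q(t),\tag{2.2}$$
equation (1.1) becomes
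$$i\partial_tw=t^{-2}H(t)w-t^{-1}Vw.\tag{2.3}$$
By Kirchhoff's formula and the substitution $r=1-t/t'$, equation (1.4) becomes $V=\mathcal B|w|^2$, where
$$\mathcal Bn(t)=\int_0^1S_r\,n\Big(\frac t{1-r}\Big)dr,\qquad S_rn(v)=r\int n\big((1-r)v+r\theta\big)d\mu(\theta).\tag{2.4}$$
Equivalently, $S_rn(v)=(\omega^{-1}\sin(r\omega)n)((1-r)v)$. One expects $|w|^2\to|w_+|^2$, and therefore $w\sim e^{i\ln t\,V_+}w_+$ with
$$V_+=\int_0^1S_r|w_+|^2\,dr.\tag{2.5}$$

The proof rests on three observations.

First, $S_r$ is a spherical mean. It can therefore be estimated by the trace theorem, which needs only $\rho>1/2$. Estimating it in $L^2$ based spaces, as in [1, 5], leads to $\rho>1$.

Second, $Q(t)$ tends to $(\int\dot A_+)\mu$. The free wave thus acts as a delta potential on the unit sphere, and it enters (2.3) with the same power of $t$ as the Laplacian. We keep it in the Hamiltonian and measure regularity with the resolvent of $H(t)$. This is equivalent to Sobolev regularity below $3/2$. The first term of the resolvent expansion plays the part of the correction introduced in [7] and used in [2].

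Third, the density $|w|^2$ converges faster than $w$, because a real potential drops out of the local conservation of mass. This idea is due to Nakanishi [6] and is also used in [5]. It allows a contraction argument on the potential $V$, whatever the size of the data.

## 3. Notation and preliminary estimates

Fix $1/2<\rho<3/2$ and set
$$\varepsilon=\tfrac1{20}\min\big(\rho-\tfrac12,\tfrac32-\rho\big),\quad s=\tfrac12+\varepsilon,\quad\sigma=\rho-\varepsilon,\quad\gamma=\varepsilon/8.$$
Thus $\varepsilon\le1/40$, $\sigma-s\ge18\varepsilon$ and $2-s\ge\rho+\varepsilon$. Let $a$ bound $|w_+|_\rho$ and the norms in (1.5). Unless otherwise stated, constants depend only on $\rho$ and $a$. We write $\alpha(t)\lessapprox\beta(t)$ if $\alpha(t)\le C_\eta t^\eta\beta(t)$ for every $\eta>0$.

Let $\chi$ be smooth, radial and nonincreasing, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $f_{\le\Lambda}=\chi(-i\nabla/\Lambda)f$ and $f_{>\Lambda}=f-f_{\le\Lambda}$. The letters $K,L,N$ range over $1,2,4,\dots$, and $P_1f=f_{\le1}$, $P_Nf=f_{\le N}-f_{\le N/2}$. We also use
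$$G_N=1-N^2\big(N^2-\tfrac12\Delta\big)^{-1},$$
whose symbol is comparable to $\min(1,|\xi|/N)^2$. Hence
$$|f|_k^2\simeq\|f\|_2^2+\sum_NN^{2k}\|G_Nf\|_2^2\qquad(0<k<2).\tag{3.1}$$

For potentials and densities we need the translation invariant norms
$$\|V\|_X=\sup_{|f|_\sigma\le1}\|Vf\|_2,\qquad\|n\|_*=\sup_{\|f\|_{W^{2,\infty}}\le1}\Big|\int nf\Big|,$$
$$\|V\|_Y=\sup_K\big(K^{2\varepsilon}\|P_KV\|_\infty+K^{\rho+\varepsilon}\|P_KV\|_X\big).$$
Clearly $\|V\|_X\le\|V\|_\infty\le C\|V\|_Y$. If $FV$ is supported in $|\xi|\le2L$, then
$$\|V\|_Y\le C\big(L^{2\varepsilon}\|V\|_\infty+L^{\rho+\varepsilon}\|V\|_X\big).\tag{3.2}$$
Since $\|V\|_X$ controls the $L^2$ norm of $V$ on every unit ball, we also have
$$\|V\|_\infty\le CK^{3/2}\|V\|_X+CK^{-2\varepsilon}\|V\|_Y\quad\text{for all }K.\tag{3.3}$$

**Lemma 3.1.** *For every sphere $S$ of radius $R$, $\ \int_S|f|^2\le C\min(1,R)^{2\varepsilon}|f|_s^2$.*

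**Proof.** We have $|P_Nf|^2\le Ck_N*|P_Nf|^2$ with $k_N=N^3\langle Nx\rangle^{-10}$. The integral over $S$ of any translate of $k_N$ is at most $CN\min(1,NR)^2$. Therefore $\|P_Nf\|_{L^2(S)}\le CN^{-\varepsilon}\min(1,NR)|f|_s$. Sum over $N$. ∎

The next lemma is the main estimate on the interaction. The weight $\kappa(r)=r^{-1+2\varepsilon}(1-r)^{-3/5}$ is integrable on $(0,1)$, and remains so after multiplication by a small negative power of $1-r$.

**Lemma 3.2.** *Let $n=\operatorname{Re}\bar fg$. For all $0<r<1$ and $\lambda\ge1$,*
$$\|S_rn\|_X\le C\kappa(r)\big(\lambda^7\|n\|_*+\lambda^{-4\varepsilon}\|f\|_2|g|_\sigma\big),\tag{3.4}$$
$$\|S_rn\|_Y\le C\kappa(r)\big(\lambda^7\|n\|_*+\lambda^{-2\varepsilon}|f|_\sigma|g|_\sigma\big).\tag{3.5}$$

**Proof.** Lemma 3.1 gives
$$\|S_r(fg)\|_\infty\le Cr^{-1+2\varepsilon}|f|_s|g|_s.\tag{3.6}$$
By Fubini's theorem and Lemma 3.1 with $R=r/(1-r)$,
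$$\int|h|^2S_r|f|^2=\frac r{(1-r)^3}\iint|f(y)|^2\Big|h\Big(\frac{y-r\theta}{1-r}\Big)\Big|^2d\mu(\theta)\,dy\le\frac{Cr^{-1+2\varepsilon}}{1-r}\|f\|_2^2|h|_s^2.$$
Since $|S_r(fg)|^2\le S_r|f|^2\,S_r|g|^2$, it follows that
$$\|hS_r(fg)\|_2\le Cr^{-1+2\varepsilon}(1-r)^{-1/2}\|f\|_2|g|_s|h|_s.\tag{3.7}$$
By translation invariance, (3.6) and (3.7) also hold with $P_L(fg)$ in place of $fg$.

We claim that
$$\|S_rP_L(fg)\|_X\le C\kappa(r)L^{-4\varepsilon}\|f\|_2|g|_\sigma.\tag{3.8}$$
Let $\Lambda=(L(1-r))^{1/4}$, and normalize $\|f\|_2=|g|_\sigma=|h|_\sigma=1$. It suffices to bound $\|hS_rP_L(fg)\|_2$ by $Cr^{-1+2\varepsilon}(1-r)^{-1/2}\Lambda^{-16\varepsilon}$. For $\Lambda\le1$ this is (3.7). For $\Lambda>1$, split $g$ and $h$ at frequency $\Lambda$. The terms containing $g_{>\Lambda}$ or $h_{>\Lambda}$ are covered by (3.7), because $\sigma-s\ge16\varepsilon$. For the remaining term we use $\|S_rP_Ln\|_2\le C(1-r)^{-3/2}L^{-1}\|n\|_2$ and $\|g_{\le\Lambda}\|_\infty+\|h_{\le\Lambda}\|_\infty\le C\Lambda$. These give the bound $C(1-r)^{-1/2}\Lambda^{-2}$, and (3.8) follows.

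For $L\ge2$ we have
$$P_L(fg)=P_L(f_{>L/16}\,g)+P_L(f_{\le L/16}\,g_{>L/16}).$$
In each term, put the high frequency factor in $H^s$ when using (3.6), and in $L^2$ when using (3.8). This yields
$$\|S_rP_L(fg)\|_\infty\le C\kappa L^{-18\varepsilon}|f|_\sigma|g|_\sigma,\qquad\|S_rP_L(fg)\|_X\le C\kappa L^{-\rho-3\varepsilon}|f|_\sigma|g|_\sigma.$$
The Fourier transform of $S_rP_L(fg)$ is supported in $|\xi|\le2L$. So (3.2) gives
$$\|S_rP_L(fg)\|_Y\le C\kappa(r)L^{-2\varepsilon}|f|_\sigma|g|_\sigma.\tag{3.9}$$

Finally, choose a dyadic $L_0\simeq\lambda$. Since $\|n_{\le L_0}\|_\infty\le CL_0^5\|n\|_*$, (3.2) gives $\|S_rn_{\le L_0}\|_Y\le CL_0^7\|n\|_*$. Add the sum over $L>L_0$ of (3.8) or of (3.9). ∎

Taking $\lambda=1$ and using $\|n\|_*\le\|f\|_2\|g\|_2$, we get in particular
$$\|S_rn\|_X\le C\kappa\|f\|_2|g|_\sigma,\qquad\|S_rn\|_Y\le C\kappa|f|_\sigma|g|_\sigma.\tag{3.10}$$
Hence $V_+\in Y$, and it depends continuously on $w_+\in H^\sigma$. All these estimates apply to differences of densities, since $|w_1|^2-|w_2|^2=\operatorname{Re}\overline{(w_1-w_2)}(w_1+w_2)$.

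**Lemma 3.3.** *Let $w\in C([T,\infty),H^\sigma)$ with $|w|_\sigma\lessapprox1$. Then $\mathcal B|w|^2\in C([T,\infty),Y)$. If $w$ solves (2.3) with real potentials $Q,V\in C([T,\infty),L^\infty)$, there is $V_\infty\in Y$ such that*
$$\|\mathcal B|w|^2(t)-V_\infty\|_Y\lessapprox t^{-\varepsilon/4}.\tag{3.11}$$
*If moreover $|w(t)|^2\to|w_+|^2$ in $L^1$ with $w_+\in H^\sigma$, then $V_\infty=V_+$. The constants depend on those in the bound on $|w|_\sigma$.*

**Proof.** Continuity follows from (3.10) and dominated convergence.

For real $f\in W^{2,\infty}$, the commutator $[f,\Delta]$ is bounded from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$. It is therefore bounded from $H^{1/2}$ to $H^{-1/2}$. Since $\tilde w\in C^1(L^2)\cap C(H^{1/2})$, we may differentiate $\langle fw,w\rangle=\langle U(1/t)fU(-1/t)\tilde w,\tilde w\rangle$. The potentials drop out, and
$$\partial_t\langle fw,w\rangle=\tfrac i2t^{-2}\langle[f,\Delta]w,w\rangle.$$
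Thus $\||w(t)|^2-|w(t')|^2\|_*\lessapprox t^{-1}$ for $t'\ge t$.

For $t\le t'\le2t$, apply (3.5) with $\lambda=t^{1/8}$ to $|w(t/(1-r))|^2-|w(t'/(1-r))|^2$, and integrate in $r$. We obtain $\|\mathcal B|w|^2(t)-\mathcal B|w|^2(t')\|_Y\lessapprox t^{-\varepsilon/4}$. Summing over dyadic times gives (3.11). The same computation with $w_+$ in place of $w(t'/(1-r))$ identifies the limit. ∎

**Lemma 3.4.** *For $V\in Y$ and all $N$,*
$$\|[G_N,V]f\|_2\le CN^{-\rho-\varepsilon}\|V\|_Y|f|_\sigma.\tag{3.12}$$
*Consequently $|Vf|_k\le C\|V\|_Y|f|_k$ for $\sigma\le k\le\rho$.*

**Proof.** Let $\|V\|_Y=|f|_\sigma=1$, and use the paraproduct decomposition
$$Vf=\sum_K(P_KV)f_{\le8K}+\sum_{L\ge16}V_{\le L/16}P_Lf.$$
In the first sum, all frequencies are $O(K)$. Estimating the two terms of the commutator separately gives
$$\|[G_N,P_KV]f_{\le8K}\|_2\le C\min(1,K/N)^2K^{-\rho-\varepsilon}.$$
In the second sum, $G_N$ acts only on frequencies comparable to $L$. It may therefore be replaced by convolution with a kernel $k$ satisfying $\||x|k\|_1\le CL^{-1}\min(1,L/N)^2$. Since $\|\nabla V_{\le L/16}\|_\infty\le CL^{1-2\varepsilon}$,
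$$\|[G_N,V_{\le L/16}]P_Lf\|_2\le C\min(1,L/N)^2L^{-2\varepsilon-\sigma}.$$
Now $\sigma+2\varepsilon=\rho+\varepsilon<2$, so both bounds sum to $CN^{-\rho-\varepsilon}$. The last assertion follows from (3.1). ∎

We now turn to the free wave.

**Lemma 3.5.** *Under (1.5), $Q$ is continuous from $[1,\infty)$ to $L^\infty$, and of class $C^1$ with values in $\mathcal L(H^s,H^{-s})$. Moreover*
$$\|Q\|_1\le C,\qquad\|Q\|_\infty\le Ct,\qquad\int\big(|Q|+t|\partial_tQ|\big)|f|^2\le C|f|_s^2.\tag{3.13}$$

**Proof.** Kirchhoff's formula reads
$$Q(t,v)=\int t^3h_\theta(t(v+\theta))\,d\mu(\theta),\qquad h_\theta=\dot A_++t^{-1}A_++\theta\cdot\nabla A_+.\tag{3.14}$$
We have $|h_\theta|\le h:=|\dot A_+|+|A_+|+|\nabla A_+|$. So $|Q|$ is bounded by a superposition of translates of $\mu$ with total weight $\|h\|_1$. This gives the first estimate and, by Lemma 3.1, the third one for $Q$. The second follows from $\int_Sh\le\|\nabla h\|_1$, which holds for every sphere $S$.

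Next, $t\partial_tQ$ is given by (2.2) with $A_0$ replaced by $(t\partial_t+x\cdot\nabla+2)A_0$. This is the free wave with data
$$\big((x\cdot\nabla+2)A_+,\ (x\cdot\nabla+3)\dot A_+\big)\in W^{1,1}\oplus L^1,$$
so the argument for the third estimate applies to it too. The continuity statements follow by approximating the two sets of data by test functions. ∎

**Lemma 3.6.** *There is $N_0$ such that, for $N\ge N_0$, the operator $\widetilde G_N(t)=1-N^2(H(t)+N^2)^{-1}$ is well defined and*
$$\|(\widetilde G_N-G_N)f\|_2+t\|(\partial_t\widetilde G_N)f\|_2\le CN^{-\rho-\varepsilon}|f|_s.\tag{3.15}$$

**Proof.** Let $\Gamma=(N^2-\frac12\Delta)^{-1/2}$. It has norm $1/N$ on $L^2$, and norm at most $CN^{s-1}$ from $L^2$ to $H^s$. By (3.13), $\|\Gamma Q\Gamma\|\le CN^{2s-2}\le1/2$ for large $N$. Therefore
$$R_N:=(H+N^2)^{-1}=\Gamma(1-\Gamma Q\Gamma)^{-1}\Gamma$$
maps $H^{-s}$ to $L^2$ with norm at most $CN^{s-2}$, and $H^{-s}$ to $H^s$ with norm at most $C$. It follows that $N^2R_N=(1+R_NQ)N^2\Gamma^2$ is uniformly bounded on $H^s$. Now use
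$$\widetilde G_N-G_N=-R_NQ\,N^2\Gamma^2,\qquad\partial_t\widetilde G_N=-R_N(\partial_tQ)N^2R_N,$$
together with $2-s\ge\rho+\varepsilon$. ∎

## 4. Asymptotics for the linear equation

Fix $T\ge1$ and a real $V_\infty$ with $\|V_\infty\|_Y\le C$. Define
$$\mathcal V=\big\{V\in C([T,\infty),L^\infty)\text{ real}:\ \|V(t)-V_\infty\|_Y\le t^{-\gamma}\text{ for }t\ge T\big\}.$$
For $V\in\mathcal V$, equation (2.3) has a unitary propagator $\mathcal U(t,t')$ on $L^2$. We compare it with $E(t)=e^{i\ln t\,V_\infty}$. All constants in this section are independent of $T$ and of $V\in\mathcal V$.

**Lemma 4.1.** *Let $T\le t\le t'$ and $\ell=1+\ln(t'/t)$. Every solution $z\in C([t,t'],H^\sigma)$ of (2.3) satisfies*
$$\big|\,\|G_Nz(t)\|_2-\|G_Nz(t')\|_2\big|\le C\ell N^{-\rho-\varepsilon}\sup_{[t,t']}|z|_\sigma.\tag{4.1}$$
*Furthermore*
$$|\mathcal U(t,t')f|_\rho\le C\ell^{\rho/\varepsilon}|f|_\rho,\tag{4.2}$$
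$$|E(t)^{\pm1}f|_\rho+N^{\rho+\varepsilon}\big|\,\|G_NE(t)^{\pm1}f\|_2-\|G_Nf\|_2\big|\lessapprox|f|_\rho.\tag{4.3}$$

**Proof.** For $N<N_0$, (4.1) is trivial. For $N\ge N_0$, the operator $\widetilde G_N$ commutes with $H$. So $\widetilde G_Nz$ solves (2.3) with the additional source
$$i(\partial_t\widetilde G_N)z-t^{-1}[\widetilde G_N,V]z.$$
By Lemmas 3.4 and 3.6, this source has $L^2$ norm at most $Ct^{-1}N^{-\rho-\varepsilon}|z|_\sigma$. Apply Duhamel's formula and unitarity. Then replace $\widetilde G_N$ by $G_N$ at both end points, using (3.15). This proves (4.1).

For (4.2), suppose first that $Q$ and $V$ are replaced by $Q_{\le K}$ and $V_{\le K}$. The bounds used above hold uniformly in $K$, and the flow now preserves $H^2$. Use the norm on the right of (3.1) with $k=\rho$, and give $f$ norm $1$. Let $m<\infty$ be the supremum over $[t,t']$ of the norm of $\mathcal U(\cdot,t')f$. Summing (4.1) in $N$, and interpolating $H^\sigma$ between $L^2$ and $H^\rho$, we get
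$$m\le1+C\ell\,m^{\sigma/\rho},\quad\text{hence}\quad m\le C\ell^{\rho/\varepsilon}.$$
As $K\to\infty$ the potentials converge boundedly almost everywhere, so the propagators converge strongly. This proves (4.2).

The same argument, applied to $i\partial_tz=\mp t^{-1}V_\infty z$ on $[1,t]$ with $G_N$ in place of $\widetilde G_N$, proves (4.3). No regularization is needed here, since $V_\infty$ is a bounded operator on $H^\rho$. ∎

The next lemma is a form of Cook's method.

**Lemma 4.2.** *For $g\in H^\rho$ and $T\le t\le t'$,*
$$\|\mathcal U(t',t)E(t)g-E(t')g\|_2\lessapprox t^{-\gamma}|g|_\rho.\tag{4.4}$$

**Proof.** By unitarity and summation over dyadic times, we may assume $t'\le2t$. Let $|g|_\rho=1$, $W=Eg$, $\Lambda=t^{1/4}$ and $Z=W_{\le\Lambda}$. At time $\tau\in[t,2t]$,
$$\tau\big(i\partial_\tau-\tau^{-2}H+\tau^{-1}V\big)Z=\frac{\Delta Z}{2\tau}+\frac{QZ}\tau+(V-V_\infty)Z-V_\infty W_{>\Lambda}+(V_\infty W)_{>\Lambda}.$$
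In $L^2$, the first term is $O(t^{-1/2})$. By (3.13), the second is at most $Ct^{-1/2}|W|_s$. The third is $O(t^{-\gamma})$. By Lemma 3.4 and (4.3), the last two terms, as well as $W-Z$, are $\lessapprox\Lambda^{-\sigma}\le t^{-1/8}$. Duhamel's formula gives (4.4). ∎

**Proposition 4.1.** *Let $V\in\mathcal V$, $W=Ew_+$ and $w_{t'}(t)=\mathcal U(t,t')W(t')$ for $t\le t'$.*

*(1) Equation (2.3) has a unique solution $w\in C([T,\infty),L^2)$ with $\|w-W\|_2\to0$. It is the limit of $w_{t'}$ as $t'\to\infty$, and*
$$\|w(t)-W(t)\|_2\lessapprox t^{-\gamma},\qquad|w(t)|_\sigma+|w_{t'}(t)|_\sigma\lessapprox1,\tag{4.5}$$
*uniformly in $t'$.*

*(2) We have $w,\tilde w\in C([T,\infty),H^\rho)$. Each of the three functions $w-W$, $\tilde w-W$ and $E^{-1}\tilde w-w_+$ is bounded by $C$ in $H^\rho$ and tends to zero in that space.*

**Proof.** *Part (1).* Let $t\le t_1\le t_2\le2t_1$. By (4.4), the difference $w_{t_2}(t)-w_{t_1}(t)$ is $O(t_1^{-\gamma+\eta})$ in $L^2$. By (4.2) and (4.3), it is $O(t_1^\eta)$ in $H^\rho$. By interpolation it is $O(t_1^{-\gamma\varepsilon/\rho+\eta})$ in $H^\sigma$, for every $\eta>0$. Summing over dyadic times, starting from $w_t(t)=W(t)$, we get convergence in $H^\sigma$, locally uniformly in $t$, and (4.5). Uniqueness follows from unitarity.

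*Part (2).* Put $t_N=N^{2/\gamma}$. For $T\le t\le t_N$, we apply successively (4.1), then (4.5) at time $t_N$, then (4.3):
$$\begin{aligned}\|G_Nw(t)\|_2&\le\|G_Nw(t_N)\|_2+C_\eta t_N^\eta N^{-\rho-\varepsilon}\\&\le\|G_NW(t_N)\|_2+C_\eta t_N^\eta\big(N^{-2}+N^{-\rho-\varepsilon}\big)\\&\le\|G_Nw_+\|_2+CN^{-\rho-\varepsilon/2}.\end{aligned}\tag{4.6}$$
The last bound also holds for $\tilde w$, since $G_N$ commutes with $U(1/t)$, and for $W$, by (4.3). By (3.1), these tail estimates and continuity in $L^2$ imply continuity in $H^\rho$.

Let $z$ be $w-W$ or $\tilde w-W$. Since $\|\tilde w-w\|_2\le Ct^{-\sigma/2}|w|_\sigma$, we have $\|z\|_2\lessapprox t^{-\gamma}$. We use this for $N<t^{\gamma/2}$, and (4.6) for the other values of $N$. As $\rho/2<3/4$, we obtain
$$|z(t)|_\rho^2\le Ct^{-\gamma/4}+C\sum_{N\ge t^{\gamma/2}}\big(N^{2\rho}\|G_Nw_+\|_2^2+N^{-\varepsilon}\big).\tag{4.7}$$
The right side is bounded and tends to zero. In particular $|\tilde w|_\rho\lessapprox1$. By (4.3), the bound (4.6) then extends to $E^{-1}\tilde w$, so (4.7) holds for the third function as well. ∎

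## 5. Cauchy problem at infinity for the nonlinear system

We now take $V_\infty=V_+$. For $V\in\mathcal V$, let $w$ be the solution given by Proposition 4.1, and set $\Phi V=\mathcal B|w|^2$. The fixed points of $\Phi$ solve (1.1), (1.4). We equip $\mathcal V$ with the distance
$$d(V_1,V_2)=\sup_{t\ge T}t^\gamma\|V_1(t)-V_2(t)\|_X.$$
By (3.3), a Cauchy sequence converges uniformly in $L^\infty$, and the bound in $Y$ passes to the limit. So $\mathcal V$ is complete.

**Proposition 5.1.** *There is $T_0=T_0(\rho,a)$ such that, for every $T\ge T_0$, $\Phi$ maps $\mathcal V$ into itself and is a contraction with constant $1/2$.*

**Proof.** We have $|W|=|w_+|$, so $|w|^2\to|w_+|^2$ in $L^1$. Lemma 3.3 and (4.5) give
$$\|\Phi V(t)-V_+\|_Y\lessapprox t^{-2\gamma}.\tag{5.1}$$
Hence $\Phi V\in\mathcal V$ for large $T$.

Let $V_1,V_2\in\mathcal V$, with solutions $w_1,w_2$. Put $d=d(V_1,V_2)$, $D=V_1-V_2$ and $z=w_1-w_2$. Since $z\to0$ in $L^2$,
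$$z(t)=-i\int_t^\infty\mathcal U_1(t,\tau)D(\tau)w_2(\tau)\frac{d\tau}\tau,\qquad\text{so that}\qquad\|z(t)\|_2\lessapprox d\,t^{-\gamma}.\tag{5.2}$$

We next show that $n=|w_1|^2-|w_2|^2$ satisfies the better estimate
$$\|n(t)\|_*\lessapprox d\,t^{-2\gamma}.\tag{5.3}$$
Let $f$ be real with $\|f\|_{W^{2,\infty}}\le1$. We have $\int fn=\operatorname{Re}\langle z,f(w_1+w_2)\rangle$. By (4.5) and (5.2), replacing $w_1+w_2$ by $2W$ produces an error $\lessapprox d\,t^{-2\gamma}$. Next,
$$\langle z(t),fW(t)\rangle=\int_t^\infty\big\langle-iDw_2(\tau),\ \mathcal U_1(\tau,t)fW(t)\big\rangle\frac{d\tau}\tau.$$
By Lemma 4.2 with $g=fw_+$, we may replace $\mathcal U_1(\tau,t)fW(t)$ by $fW(\tau)$, with an error of the same size. Finally, $\langle-iDW,fW\rangle$ is purely imaginary. Therefore, at time $\tau$,
$$|\operatorname{Re}\langle-iDw_2,fW\rangle|\le\|w_2-W\|_2\|DW\|_2\lessapprox d\,\tau^{-2\gamma}.$$
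This proves (5.3).

Insert (5.2) and (5.3) in (3.4) with $\lambda=t^{\gamma/8}$, and integrate in $r$. We find
$$\|\Phi V_1(t)-\Phi V_2(t)\|_X\lessapprox d\,\big(t^{-9\gamma/8}+t^{-\gamma-\varepsilon\gamma/2}\big).$$
For $t\ge T_0$, the left side is thus at most $\frac12d\,t^{-\gamma}$. ∎

## 6. Wave operators and asymptotics for $(u,A)$

Let $\Sigma(t)=\exp(i\ln t\,V_+(-i\nabla))$, with $V_+$ defined by (2.5). We call a solution of (1.1), (1.4) on $[T',\infty)$ *$k$-tempered* if $\tilde u$ is continuous with values in $FH^k$ and its norm is $O(t^\eta)$ for every $\eta>0$.

**Proposition 6.1.** *Let $1/2<\rho<3/2$, and let $(A_+,\dot A_+)$ be real and satisfy (1.5).*

*(1) Let $u_+\in FH^\rho$. There is a $\rho$-tempered solution $(u,A)$ of (1.1), (1.4) on an interval $[T,\infty)$ such that*
$$\|\tilde u(t)-\Sigma(t)u_+\|_{FH^\rho}+\|\Sigma(t)^{-1}\tilde u(t)-u_+\|_{FH^\rho}\le C,\tag{6.1}$$
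*and the left side of (6.1) tends to zero as $t\to\infty$. Moreover*
$$\|\tilde u(t)-\Sigma(t)u_+\|_2+t\,\|A(t)-A_0(t)-t^{-1}V_+(\cdot/t)\|_\infty\le Ct^{-\gamma/2}.\tag{6.2}$$
*The time $T$ and the constant $C$ depend only on $\rho$ and $a$. On the ball $|w_+|_\rho\le a$, the map $u_+\mapsto\Sigma^{-1}\tilde u$ is continuous from $FH^\rho$ to $L^\infty([T,\infty),FH^\rho)$.*

*(2) Any solution which is $k$-tempered for some $k>1/2$, and satisfies $\|\tilde u(t)-\Sigma(t)u_+\|_2\to0$, coincides with that of Part (1) where both are defined.*

*(3) Every $\rho$-tempered solution is obtained in this way from some $u_+\in FH^\rho$.*

The modified wave operator is the map $(u_+,A_+,\dot A_+)\mapsto(u,A)$.

**Proof.** *Part (1).* Take $T=T_0$. Let $V$ be the fixed point of $\Phi$, and let $w$ be the corresponding solution. Define $(u,A)$ by (2.1). Since $F\tilde u=\tilde w$ and $F\Sigma=EF$, the estimates and the convergence follow from Proposition 4.1 and the definition of $\mathcal V$.

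For continuity, let $w_+^j\to w_+$ in $H^\rho$, so that $V_+^j\to V_+$ in $Y$. Regard $\Phi$ as a map on $Z=V-V_+$. Its domain and its contraction constant are then independent of $j$.

Fix $Z$. The approximants $w^j_{t'}$ converge to $w_{t'}$ in $L^2$. By (4.5) and unitarity, $\|w^j-w^j_{t'}\|_2=O(t'^{-\gamma/2})$ uniformly in $j$. Hence $w^j\to w$ in $L^2$, locally uniformly in $t$. By (3.10) and the uniform bound (5.1), the images of $Z$ converge for the distance $d$. The fixed points therefore converge for $d$, and in $L^\infty$ by (3.3).

The same argument now gives locally uniform convergence in $L^2$ of the nonlinear solutions. The tails in (4.6) and (4.7) are small uniformly in $j$, and this yields the stated continuity.

*Part (2).* Replacing $\rho$ by $\min(\rho,k)$, we may assume that both solutions are $\rho$-tempered. For each of them, $\|w-W\|_2\to0$. By Lemma 3.3, $V=\mathcal B|w|^2$ belongs to $\mathcal V$ on some interval $[T_1,\infty)$ with $T_1\ge T_0$. By the uniqueness in Proposition 4.1, $V$ is a fixed point of $\Phi$. So the two solutions agree for $t\ge T_1$. For earlier times, (3.10) shows that their difference $z$ satisfies
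$$\|z(t)\|_2\le C\int_t^{T_1}\sup_{\tau'\ge\tau}\|z(\tau')\|_2\,d\tau,$$
with $C$ depending on the solutions. Gronwall's lemma gives $z=0$.

*Part (3).* Here the constants depend on the solution. Lemma 3.3 provides $V_\infty$ such that $\mathcal B|w|^2\in\mathcal V$ for large $T$. Put $g(t)=E(t)^{-1}w(t)$. By (4.3), $|g(t)|_\rho\lessapprox1$. Applying (4.4) to $g(t)$, we get
$$\|g(t')-g(t)\|_2\lessapprox t^{-\gamma}\qquad(t\le t'\le2t).$$
Thus $g(t)$ converges to some $w_+$, at that rate in $L^2$, and also in $H^\sigma$ by interpolation. Lemma 3.3 gives $V_\infty=V_+$. Passing through the time $t_N$, as in (4.6) but in the opposite direction, we obtain for large $N$
$$\|G_Nw_+\|_2\le\|G_Nw(T)\|_2+CN^{-\rho-\varepsilon/2}.$$
Hence $w_+\in H^\rho$, and Part (2) applies. ∎

The range of $\rho$ cannot be enlarged.

**Proposition 6.2.** *Proposition 6.1 fails for every other $\rho\ge0$, in the following ways.*

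*(1) For $\rho=0$, there is $u_+\in L^2$ such that $V_+=\infty$ on a set of positive measure where $w_+\neq0$. For $0<\rho<1/2$, there is $u_+\in FH^\rho$ such that $\Sigma(t)u_+\notin FH^\rho$ for all $t>1$.*

*(2) Let $\rho=1/2$ and $A_0=0$. There are Schwartz states $u_+$, with $FH^{1/2}$ norms below any given positive number, whose solutions are global and for which*
$$\sup_{t\ge T}\|\tilde u(t)-\Sigma(t)u_+\|_{FH^{1/2}}$$
*is unbounded, for each $T\ge1$. Thus (6.1) fails.*

*(3) Let $\rho\ge3/2$ and $\int\dot A_+\neq0$. Let $u_+$ be a Schwartz function such that $Fu_+$ does not vanish identically on the unit sphere. Then no solution with $\tilde u\in C([T,\infty),FH^\rho)$ satisfies $\tilde u(t)-\Sigma(t)u_+\to0$ in $FH^\rho$.*

The proof is given in the Appendix.

**Remark 6.1.** Proposition 6.1 covers all the Schrödinger states considered in [1, 2, 3, 5]. Condition (1.5) holds for all Schwartz wave states, but it does not contain all the wave states allowed by the implicit hypotheses of [1]. For smooth states, [1, 2, 3] also give higher order asymptotic expansions, which we do not recover.

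**Remark 6.2.** Proposition 6.2 concerns the statement without loss of regularity. We do not decide whether each $u_+\in FH^\rho$ with $0<\rho\le1/2$ is the asymptotic state of some solution in the $L^2$ sense. At $\rho=1/2$ we disprove the uniform bound (6.1), not the convergence for each individual state.

## Appendix A

We prove Proposition 6.2, starting with two preliminary facts.

First, let $n=|w_+|^2$ be radial and supported in the unit ball, and put $R=|v|$ and $\lambda=1-r$. The formula for spherical means of radial functions gives
$$V_+(v)=\frac1{2R}\int_0^1\frac{d\lambda}\lambda\int_{|\lambda R-1+\lambda|}^{\lambda R+1-\lambda}p\,n(p)\,dp.$$
For fixed $p<1$, the variable $\lambda$ starts at $(1-p)/(1+R)$. It ends at $(1+p)/(1+R)$ if $p<R$, and at $(1-p)/(1-R)$ if $p>R$. Therefore
$$V_+(v)=\frac1R\int_0^1\operatorname{artanh}(\min(p,R))\,p\,n(p)\,dp.\tag{A.1}$$

Second, for Schwartz $u_+$ we apply Proposition 6.1 with $\rho=7/5$, so that $\sigma>5/4$. We have $\|\nabla|w|^2\|_2\le C|w|_{5/4}^2$ and $\|\nabla^2S_rn\|_2\le C\|\nabla n\|_2$. With the Gagliardo-Nirenberg inequality, this gives
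$$\|V\|_\infty\le C,\qquad\|\nabla^2V\|_2+\|\nabla V\|_4\lessapprox1.\tag{A.2}$$
The same bounds hold for $V_+$, and hence
$$|W(t)|_2\le C(1+\ln t)^2.\tag{A.3}$$

**Proof of Part (1).** For $\rho=0$, take $n(p)=(1-p)^{-1}\ln^{-2}(e/(1-p))$ for $p<1$. This density is integrable, and (A.1) gives $V_+=\infty$ for $|v|>1$. Adding to $w_+$ a function supported in $|v|>1$ only increases $V_+$.

For $0<\rho<1/2$, choose $\alpha\in(1,3/2-\rho)$ so close to $3/2-\rho$ that
$$3-2\alpha<2\rho(2\alpha-1).$$
This is possible because at the end point the inequality reads $2\rho<4\rho(1-\rho)$. Let $w_+=|v|^{-\alpha}\chi(4v)$, which belongs to $H^\rho$. Differentiating (A.1), we find
$$\partial_RV_+\sim-(3-2\alpha)^{-1}R^{1-2\alpha}\qquad(R\to0).$$
Fix $t>1$, and let $y=\delta R^{2\alpha-1}e_1$ with $\delta>0$ small. Then $|y|=o(R)$. On the ball $|v-Re_1|<R/2$, the ratio $w_+(v+y)/w_+(v)$ tends to $1$ as $R\to0$, whereas $\ln t\,|V_+(v+y)-V_+(v)|$ stays between a positive constant and $1$. Thus
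$$\|W(t,\cdot+y)-W(t)\|_2^2\ge cR^{3-2\alpha}.$$
If $W(t)$ belonged to $H^\rho$, the left side would be $O(R^{2\rho(2\alpha-1)})$. This contradicts the choice of $\alpha$. ∎

**Proof of Part (2).** Let $\psi\in C_0^\infty$ be radial and supported in the unit ball, with $\psi(0)\ne0$ and $\|\psi\|_2=1$. Fix $b>0$ and take $w_+=bN\psi(Nv)$ with $N\ge2$. Then
$$|w_+|_{1/2}\le Cb,\qquad\|w_+\|_2=bN^{-1/2},\qquad\||v|w_+\|_2\le bN^{-3/2}.$$

We first bound the energy, for fixed $N$. Let $u_{t'}$ correspond to $w_{t'}$ by (2.1). It solves (1.1) with the potential $A$ of the nonlinear solution. Applying the $L^2$ estimate to its difference quotients gives
$$\|\nabla u_{t'}(t)\|_2\le\||v|w_+\|_2+\frac{\|\nabla W(t')\|_2}{t'}+\int_t^{t'}\|\nabla V\|_4\|w_{t'}\|_4\frac{d\tau}{\tau^2}.$$
Let $t'\to\infty$, and use (4.5), (A.2) and (A.3). We find $u(t)\in H^1$ and $\limsup_{t\to\infty}\|\nabla u\|_2\le bN^{-3/2}$. Also $\int A|u|^2\to0$, and
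$$\|(\nabla A,\partial_tA)\|_2\le C\int_t^\infty\tau^{-3/2}\|w\|_4^2\,d\tau\to0.$$
So $(u,A)$ is a finite energy solution with $\mathcal E\le b^2N^{-3}$, and it extends to all times.

From now on the constants are independent of $N$. The Sobolev and Young inequalities give
$$\Big|\int A|u|^2\Big|\le\tfrac14\big(\|\nabla A\|_2^2+\|\nabla u\|_2^2\big)+C\|u\|_2^6.$$
By the conservation laws, $\|\nabla A\|_2+\|\nabla u\|_2\le CN^{-3/2}$ at all times. Hence $\|\partial_t\tilde u\|_2\le\|A\|_6\|u\|_3\le CN^{-5/2}$, and for $N\ge T$,
$$\|\tilde w(N)-\tilde w(T)\|_2\le CN^{-3/2}.\tag{A.4}$$

On the other hand, (A.1) gives $V_+(y/N)=\Theta(|y|)+O(N^{-2})$ for $|y|\le1$, where
$$\Theta(R)=\frac{b^2}R\int\min(q,R)\,q|\psi(q)|^2dq,\qquad\Theta'<0.$$
For fixed $\Lambda$, the Riemann-Lebesgue lemma shows that $(e^{i\ln N\,\Theta}\psi)_{\le\Lambda}\to0$ in $L^2$ as $N\to\infty$. For large $\Lambda$ we also have $\|(e^{i\ln T\,\Theta}\psi)_{>\Lambda}\|_2\le1/2$. After rescaling,
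$$\|(W(N)-W(T))_{>\Lambda N}\|_2\ge bN^{-1/2}\big(\tfrac12-o(1)\big).$$
Let $m_N$ be the larger of the values of $|\tilde w-W|_{1/2}$ at the times $T$ and $N$. By (A.4), the left side above is at most $C(\Lambda N)^{-1/2}m_N+CN^{-3/2}$. Thus $\liminf m_N\ge c\,b\,\Lambda^{1/2}$ for all large $\Lambda$, and so $m_N\to\infty$. ∎

**Proof of Part (3).** Suppose that such a solution exists. It is $7/5$-tempered, so it is the solution of Proposition 6.1. Put $t_0=N^2$ and $I=[t_0,(1+\delta)t_0]$, where $0<\delta\le1$ and $\delta\|V_+\|_\infty\le1$. All limits below are taken as $N\to\infty$, uniformly for $t\in I$. Since $|\tilde w-W|_{3/2}\to0$, (A.3) gives
$$\|w_{>N/16}\|_2=o(N^{-3/2}).\tag{A.5}$$

We test the equation against $f_N=N^{-1}P_N(W(t_0)\mu)$, which satisfies
$$\|f_N\|_\infty\le C,\qquad\|\nabla f_N\|_\infty\le CN,\qquad\|f_N\|_2\le CN^{-1/2}.$$
By (A.3), $W$ is Hölder continuous of order $1/2$, with constant $O(\ln^2N)$. Therefore $f_N=c_0W(t_0)+o(1)$ on the unit sphere. Here $4\pi c_0$ is the integral of the convolution kernel of $\chi(\xi)-\chi(2\xi)$ over a plane through the origin. It is positive because that symbol is nonnegative.

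By (A.5), $\langle w,f_N\rangle=o(N^{-2})$ and $\langle\Delta w,f_N\rangle=o(1)$. By (A.2) and Bernstein's inequality, $\|V_{>N/16}\|_{12/5}=O(N^{-7/4+\eta})$. Hence
$$|\langle Vw,f_N\rangle|\le C\big(\|w_{>N/16}\|_2+\|V_{>N/16}\|_{12/5}\|w\|_{12}\big)\|f_N\|_2=o(N^{-2}).$$
Pairing (2.3) with $f_N$ and integrating over $I$, we conclude that
$$\int_It^{-2}\langle Qw,f_N\rangle\,dt=o(N^{-2}).\tag{A.6}$$

Now $|\langle Q(w-W),f_N\rangle|\le C|w-W|_s\to0$ by (3.13). Put $\Psi=W(t)\overline{f_N}$. By (3.14),
$$\langle QW,f_N\rangle=\iint h_\theta(y)\Psi(y/t-\theta)\,dy\,d\mu(\theta).$$
The function $\Psi$ is bounded, and $\Psi(y/t-\theta)-\Psi(-\theta)\to0$ for fixed $y$, because $N/t\to0$. Since $\int\nabla A_+=0$, dominated convergence yields
$$\langle Qw,f_N\rangle=c_0\Big(\int\dot A_+\Big)\int|w_+|^2e^{i\ln(t/t_0)V_+}d\mu+o(1).$$
The real part of the last integral is at least $\cos(1)\int|w_+|^2d\mu>0$. Since $\int_It^{-2}dt=\delta(1+\delta)^{-1}N^{-2}$, this contradicts (A.6). ∎
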